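# A Hop-by-Hop Proof of Linear End-to-End Bounds with Truncated Moment Generating Functions

Claude

*Autonomous unpublished manuscript*

*Abstract*—Fidler proved closed-form probabilistic backlog and delay bounds for servers in series with independent cross-traffic. The bounds grow linearly in the number of servers. Their derivation concatenates the servers, and the refined delay bound further requires a count of integer compositions and a tail estimate for the negative binomial distribution.

This paper proves the entire theorem, with the same assumptions and constants, by a short induction on the servers. We track the data that entered the network by a fixed time and have not yet left a given server, using a moment generating function truncated at zero. Each server multiplies an exponential bound on this function by a constant. All bounds of the theorem then follow from geometric series.

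## I. INTRODUCTION

Probabilistic network calculus derives backlog and delay bounds that may fail with a small probability $\varepsilon$. Chang [1], [2] described traffic by $(\sigma(\theta),\rho(\theta))$-constraints on its moment generating function (MGF) and showed how a server transforms such constraints. For $n$ servers in series, bounds in $\mathcal O(n\log n)$ were obtained in [3] without assuming independence. Under independence, Fidler [4, Th. 3] reached $\mathcal O(n)$. His theorem comprises a backlog bound, a delay bound governed by the rate of the through traffic, and refined delay bounds governed by the larger leftover rate of the servers. The refinement for $n\ge2$ is credited there to A. Burchard.

The proof in [4] builds a network service process by min-plus convolution, transfers convolution and de-convolution to MGFs, and evaluates $n$-fold sums. For the refinement it counts integer compositions, identifies a negative binomial tail, represents it by geometric random variables, and applies a second Chernoff bound.

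Later treatments retain the network service process. The survey [5] combines a free rate parameter with a negative binomial sum. In [6] nested sums are evaluated directly, without burst terms and without the refined delay bounds. The short note [7] states linear bounds that are proportional to $1/\varepsilon$ rather than logarithmic in it, so they do not imply Fidler's theorem. A recursive evaluation of the concatenated bound for heterogeneous wireless links is given in [8]. The closest simplification is due to Bouillard, Nikolaus, and Schmitt [9], who treat general tree networks. They express the network service by a product of generating functions and derive a further generating function for the delay, whose coefficients must then be extracted or estimated.

We give a proof in which only one server is considered at a time. It needs no network service process, multiple sums, counting argument, or coefficient extraction. The key step is to discard the part of the MGF that comes from nonpositive values. What remains obeys an exponential bound that a server changes only by a constant factor. The bound holds both before and after the time of observation, so it controls delay as well as backlog.

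Several ingredients are inherited. Lemma 2 is the standard leftover service argument, as in [4, Prop. 1], and is proved again here. The summation in the induction step is the one behind the classical output bound [1], [2], [9, Lemma 1]. Free rate parameters appear in [3], [5], and the value we choose for the refined bound corresponds to the optimal Chernoff parameter in [4]. Our contribution is the truncated invariant of Prop. 1, which makes these single-server tools sufficient for the whole theorem.

Sect. II introduces the truncation, and Sect. III carries out the induction. Fidler's theorem is stated and proved in Sect. IV. Sect. V contains an example and two refinements, which the proof does not need. Time is discrete, so all instants and delays are nonnegative integers.

## II. TRUNCATED MOMENT GENERATING FUNCTIONS

Fix $\theta>0$ and define the nondecreasing function
$$\varphi(x)=\begin{cases}e^{\theta x},&x>0,\\0,&x\le0.\end{cases}$$
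We call $\mathsf E\varphi(Z)$ the truncated MGF of a random variable $Z$. Markov's inequality gives
$$\mathsf P\{Z>b\}\le e^{-\theta b}\,\mathsf E\varphi(Z)\qquad\text{for }b\ge0.\tag{1}$$

**Lemma 1 (Truncated MGF of a Maximum)** *For $u=0,\dots,s$ let $Z_u$ be a random variable and let $Y_u\ge0$ be independent of $Z_u$. Then*
$$\mathsf E\varphi\Big(\max_{0\le u\le s}[Z_u-Y_u]\Big)\le\sum_{u=0}^s\mathsf E\varphi(Z_u)\,\mathsf Ee^{-\theta Y_u}.$$

*Proof:* For $y\ge0$ we have $\varphi(x-y)\le\varphi(x)e^{-\theta y}$, since the two sides agree if $x>y$ and the left side vanishes otherwise. Hence $\varphi(\max_u[Z_u-Y_u])\le\sum_u\varphi(Z_u)e^{-\theta Y_u}$. Take expectations. ∎

## III. TANDEM SERVERS WITH CROSS-TRAFFIC

We use the model of [4]. Cumulative traffic processes are nondecreasing and start from zero, and we write $A(\tau,s)=A(s)-A(\tau)$.

**Definition 1 (Tandem)** Through traffic $A$ traverses $n$ lossless, initially empty servers. Its departures from server $k$ are $D^k$, and its arrivals there are $D^{k-1}$, where $D^0=A$. Cross-traffic $X^k$ visits server $k$ only. Each server transmits at most $C$ per slot, and exactly $C$ in any slot at whose end it still holds data. The division of service between the two flows is arbitrary. The processes $A,X^1,\dots,X^n$ are independent and satisfy
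$$\mathsf Ee^{\theta A(\tau,s)}\le e^{\theta(\sigma+\rho(s-\tau))},\qquad \mathsf Ee^{\theta X^k(\tau,s)}\le e^{\theta(\sigma_c+\rho_c(s-\tau))}\tag{2}$$
for all $s\ge\tau\ge0$, where $C>\rho+\rho_c$.

The four parameters in (2) may depend on $\theta$. They are nonnegative, because the left sides are at least one for every interval length. We abbreviate
$$R=C-\rho_c,\qquad T=\frac{\sigma_c}{R},\qquad q=e^{-\theta(R-\rho)}\in(0,1).$$

**Definition 2 (Backlog and Delay)** The end-to-end backlog and first-in first-out delay of the through traffic at time $t$ are
$$b(t)=A(t)-D^n(t),\qquad d(t)=\inf\{s\in\mathbb N_0: D^n(t+s)\ge A(t)\}.$$

**Lemma 2 (Leftover Service)** *Let $S^k(\tau,s)=\max[0,\,C(s-\tau)-X^k(\tau,s)]$. On every sample path and for every $s$ there is a $\tau\in[0,s]$ with*
$$D^k(s)\ge D^{k-1}(\tau)+S^k(\tau,s).\tag{3}$$
*For all fixed $0\le u\le s$,*
$$\mathsf Ee^{-\theta S^k(s-u,s)}\le m(u):=\min\big[1,\,e^{\theta(\sigma_c-Ru)}\big].\tag{4}$$

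*Proof:* Let $\tau$ be the last instant in $[0,s]$ at which server $k$ is empty, so that $D^k(\tau)=D^{k-1}(\tau)$. During $(\tau,s]$ the server transmits $C(s-\tau)$, of which at most $X^k(\tau,s)$ is cross-traffic. The rest is through traffic and is nonnegative, which proves (3). The bound (4) follows from $S^k\ge0$ and (2). ∎

From now on fix the time of observation $t$. For all $s\ge0$ define
$$Z^0(s)=A(t)-A(s),\qquad Z^k(s)=\max_{0\le u\le s}\big[Z^{k-1}(s-u)-S^k(s-u,s)\big],$$
and put $f_k(s)=\mathsf E\varphi(Z^k(s))$. By (3) and induction on $k$ we have $A(t)-D^k(s)\le Z^k(s)$. Thus the positive part of $Z^k(s)$ bounds the data that entered by time $t$ and have not left server $k$ by time $s$. Since $d(t)>d$ implies $A(t)-D^n(t+d)>0$, inequality (1) yields
$$\mathsf P\{b(t)>b\}\le e^{-\theta b}f_n(t),\qquad \mathsf P\{d(t)>d\}\le f_n(t+d)\tag{5}$$
for $b\ge0$ and $d\in\mathbb N_0$.

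The process $Z^{k-1}$ is a function of $A,X^1,\dots,X^{k-1}$, so it is independent of $S^k$ whatever the schedulers do. Lemma 1 and (4) give
$$f_k(s)\le\sum_{u=0}^s m(u)\,f_{k-1}(s-u).\tag{6}$$
At the ingress, (2) and the monotonicity of $A$ give
$$f_0(s)\le e^{\theta(\sigma+\rho(t-s))}\ \text{ for }s\le t,\qquad f_0(s)=0\ \text{ for }s>t.\tag{7}$$

**Proposition 1 (One Factor per Server)** *Let $\rho\le r<R$ and $g(r)=\sum_{u\ge0}m(u)e^{\theta ru}$. For $0\le k\le n$ and all $s\ge0$,*
$$f_k(s)\le g(r)^k\,e^{\theta(\sigma+r(t-s))}.$$

*Proof:* The series converges because $r<R$. The case $k=0$ follows from (7) because $r\ge\rho$. If the claim holds for $k-1$, then (6) gives
$$f_k(s)\le g(r)^{k-1}e^{\theta(\sigma+r(t-s))}\sum_{u=0}^s m(u)e^{\theta ru}\le g(r)^ke^{\theta(\sigma+r(t-s))}.\qquad∎$$

The truncation is what makes the case $k=0$ true. If no data arrive after $t$, the ordinary MGF of $Z^0(s)$ equals one for all $s>t$ and admits no decaying bound. The truncated MGF vanishes there, so every rate $r\ge\rho$ is available.

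## IV. SCALING OF BACKLOG AND DELAY BOUNDS

We now obtain [4, Th. 3] in full. Its first part corresponds to $r=\rho$, and its refinement for $n\ge2$ to a value of $r$ that depends on the delay.

**Theorem 1 (Fidler's End-to-End Bounds)** *Consider the tandem of Def. 1 for some $\theta>0$. Let $\varepsilon\in(0,1]$ and $t,d\in\mathbb N_0$.*

*(a) For $\rho>0$ put*
$$\gamma=\frac{1-e^{-\theta\rho(T+1)}}{1-e^{-\theta\rho}}+\frac1{1-q}.$$
*Then $\mathsf P\{b(t)>b\}\le\varepsilon$ and $\mathsf P\{d(t)>d\}\le\varepsilon$ hold, respectively, if*
$$b\ge\sigma+n\rho T+\frac{n\ln\gamma-\ln\varepsilon}{\theta},\qquad d\ge\frac\sigma\rho+nT+\frac{n\ln\gamma-\ln\varepsilon}{\theta\rho}.$$

*(b) For $n=1$ put $\gamma'=1/(1-q)$. Then $\mathsf P\{d(t)>d\}\le\varepsilon$ if*
$$d\ge\frac{\sigma+\sigma_c}{R}+\frac{\ln\gamma'-\ln\varepsilon}{\theta R}.$$

*(c) For $n\ge2$ we have $\mathsf P\{d(t)>d\}\le\varepsilon$ if $d\ge nq/(1-q)$ and*
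$$d\ge\frac{\sigma+n\sigma_c}{R}+\frac{n\ln\zeta-\ln\varepsilon}{\theta R},\qquad\text{where}\quad\zeta=\frac{(1+d/n)^{1+d/n}}{(d/n)^{d/n}}.$$

The terms proportional to $n$ come from the logarithm of the factor $g(r)^n$ in Prop. 1. The side condition in (c) turns out to be exactly the requirement $r\ge\rho$.

*Proof:* (a) Take $r=\rho$. We have $m(u)=1$ for $u\le T$ and $m(u)=e^{-\theta R(u-T)}$ for $u>T$. Hence
$$e^{-\theta\rho T}g(\rho)=\sum_{0\le u\le T}e^{-\theta\rho(T-u)}+\sum_{u>T}q^{u-T}\le\sum_{j=0}^{\lfloor T\rfloor}e^{-\theta\rho j}+\sum_{j\ge0}q^j\le\gamma.$$
The condition on $b$ ensures $b\ge0$, so (5) and Prop. 1 give
$$\mathsf P\{b(t)>b\}\le\gamma^ne^{\theta(\sigma+n\rho T-b)},\qquad\mathsf P\{d(t)>d\}\le\gamma^ne^{\theta(\sigma+n\rho T-\rho d)}.$$

(b) By (5), (6), and (7),
$$\mathsf P\{d(t)>d\}\le\sum_{u\ge d}e^{\theta(\sigma_c-Ru)}e^{\theta(\sigma+\rho(u-d))}=\gamma'e^{\theta(\sigma+\sigma_c-Rd)}.$$

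(c) Put $z=d/(n+d)$ and define $r$ by $e^{-\theta(R-r)}=z$. The condition $d\ge nq/(1-q)$ says that $z\ge q$. As $z<1$, it follows that $\rho\le r<R$. From (4),
$$g(r)\le e^{\theta\sigma_c}\sum_{u\ge0}z^u=\frac{e^{\theta\sigma_c}}{1-z}.$$
Therefore (5) and Prop. 1 give
$$\mathsf P\{d(t)>d\}\le\frac{e^{\theta(\sigma+n\sigma_c-Rd)}}{z^d(1-z)^n}=\zeta^ne^{\theta(\sigma+n\sigma_c-Rd)},\tag{8}$$
where we used $1/z=(1+d/n)/(d/n)$ and $1/(1-z)=1+d/n$.

In each case, taking logarithms shows that the stated condition makes the right side at most $\varepsilon$. ∎

## V. EXAMPLE AND REFINEMENTS

The proof in [4] uses $d$ as a summation index, so $d$ is implicitly an integer there as well. The following example shows that this reading is necessary.

**Example 1 (Whole Slots)** Take $C=1$, no cross-traffic, and $A(s)=1/2+3s/4$ for $s\ge1$. Then (2) holds for every $\theta$ with $\sigma=1/2$, $\rho=3/4$, and $\sigma_c=\rho_c=0$. For fixed $n$ and $\varepsilon<1$, the value $d=0.9$ satisfies the delay inequalities of Th. 1 once $\theta$ is large. However, $A(1)=5/4>C$, so $d(1)\ge1$ with certainty.

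If a real number $d$ satisfies the conditions, then $\lceil d\rceil$ is a valid delay bound. This is immediate in (a) and (b). In (c), choose $r$ from the real $d$ and use $e^{-\theta r\lceil d\rceil}\le e^{-\theta rd}$.

The induction also covers unequal servers. Suppose server $k$ has leftover rate $R_k$ and cross-traffic burst parameter $\sigma_k$. Each step of Prop. 1 then contributes its own factor. For every $r$ with $\rho\le r<\min_kR_k$ we obtain
$$\mathsf P\{d(t)>d\}\le e^{\theta(\sigma-rd)}\prod_{k=1}^n\frac{e^{\theta\sigma_k}}{1-e^{-\theta(R_k-r)}}.$$

Finally, for equal servers, (8) improves if the induction starts at the first server. For any $s\ge0$ and $\rho\le r<R$, inequalities (6) and (7) give
$$f_1(s)\le\gamma'e^{\theta(\sigma+\sigma_c+\rho(t-s))}q^{\max[0,s-t]}\le\gamma'e^{\theta(\sigma+\sigma_c+r(t-s))}.$$
Only $n-1$ factors $g(r)$ remain to be applied. The right side of (8) may therefore be multiplied by
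$$\frac{1-z}{1-q}=\frac{n}{(n+d)(1-q)}\le1.$$
For example, $q=1/2$, $n=5$, and $d=45$ give a factor of $1/5$.

## VI. CONCLUSIONS

We proved all parts of Fidler's end-to-end theorem from a single-server recursion. Truncating the MGF at zero provides an exponential bound that is valid at all times, and each server multiplies this bound by a constant. The linear scaling and the constants $\gamma$, $\gamma'$, and $\zeta$ follow from Markov's inequality and geometric series.

## REFERENCES

[1] C.-S. Chang, "Stability, queue length, and delay of deterministic and stochastic queueing networks," *IEEE Trans. Automatic Control*, vol. 39, no. 5, 1994.

[2] C.-S. Chang, *Performance Guarantees in Communication Networks*. Springer, 2000.

[3] F. Ciucu, A. Burchard, and J. Liebeherr, "Scaling properties of statistical end-to-end bounds in the network calculus," *IEEE Trans. Information Theory*, vol. 52, no. 6, pp. 2300–2312, 2006.

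[4] M. Fidler, "An end-to-end probabilistic network calculus with moment generating functions," in *Proc. IWQoS*, 2006. arXiv:cs/0507004.

[5] M. Fidler and A. Rizk, "A guide to the stochastic network calculus," *IEEE Communications Surveys & Tutorials*, vol. 17, no. 1, 2015.

[6] K. Angrishi, "An end-to-end stochastic network calculus with effective bandwidth and effective capacity," arXiv:1110.5098, 2011.

[7] K. Angrishi, S. Vettukadu, and U. Killat, "A simple proof of linear scaling of end-to-end probabilistic bounds using network calculus," arXiv:1110.1801, 2011.

[8] N. Petreska, H. Al-Zubaidy, R. Knorr, and J. Gross, "Bound-based power optimization for multi-hop heterogeneous wireless industrial networks under statistical delay constraints," arXiv:1608.02191, 2016.

[9] A. Bouillard, P. Nikolaus, and J. Schmitt, "Unleashing the power of paying multiplexing only once in stochastic network calculus," arXiv:2104.14215, 2021.
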